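\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[2]{\|#1\|_{#2}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\EE}{\mathsf{E}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of the abstract Logvinenko-Sereda theorem]{A short real-variable proof of the abstract Logvinenko-Sereda theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Egidi and Seelmann showed that Bernstein-type inequalities on a spectral subspace imply a Logvinenko-Sereda type estimate on thick sets, with an explicit constant. We give a short, self-contained proof of their theorem. It yields a smaller constant and does not need one of their geometric hypotheses.

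All derivatives of the function are collected in one square integrable majorant. Lagrange interpolation along a ray then bounds the function at almost every point by its norm on the thick set plus a small multiple of this majorant, and the theorem follows by integration. We use neither complex analysis nor a distinction between good and bad elements of a covering.
\end{abstract}

\maketitle

\section{Introduction and main results}

One form of the uncertainty principle says that a function with bounded Fourier support must have a definite part of its mass on every set that is spread evenly over the whole space. More precisely, given $r>0$ and a measurable set $\omega\subset\RR^d$, an inequality
\begin{equation}\label{eq:classical}
 \norm{f}{L^2(\RR^d)}^2\le C\norm{f}{L^2(\omega)}^2
\end{equation}
holds for all $f$ with Fourier support in a ball of radius $r$ exactly when $\omega$ occupies a fixed proportion $\gamma>0$ of all cubes of some fixed size. This is due to Panejah, Kacnel'son, and Logvinenko and Sereda; see~\cite{LS74} and the monograph~\cite{HJ94}. Kovrijkine~\cite{Kov01} later proved that $C$ can be taken polynomial in $1/\gamma$.

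His method has been carried over to hyperrectangles~\cite{EV20}, strips~\cite{Egi21}, and finite combinations of Hermite functions~\cite{BJPS21}. In each case the functions form a spectral subspace of a self-adjoint operator, and the analogue of~\eqref{eq:classical} is the \emph{spectral inequality} of control theory. Egidi and Seelmann~\cite{ES21} unified these results in one abstract theorem.

Their proof follows Kovrijkine. It first establishes analyticity and splits the elements of a covering into good and bad ones. In each good element it finds a point at which all derivatives are controlled, and extends the function holomorphically to a polydisk around that point. A sublevel set argument on line segments then reduces the claim to~\cite[Lemma~1]{Kov01}, which in turn rests on Jensen's formula, Blaschke products, and the Remez inequality.

Parts of this scheme have been simplified in special situations. For band-limited functions on the line, Badalucco and Franchi~\cite[Appendix~A]{BF26} sketch a proof that retains the good intervals but uses Lagrange interpolation in place of complex analysis, in the manner of Nazarov, Sodin, and Volberg~\cite{NSV04}. On $\RR^d$, Lebeau and Moyano~\cite{LM19} avoid good and bad cubes by summing local propagation of smallness estimates with H\"older's inequality; see also~\cite{WZ21}. Their constants are not explicit in $\gamma$. A short proof of Kovrijkine's inequality on $\RR^d$ is also included in Marbach's notes~\cite[Section~A.5]{Mar26}. We have not been able to consult that appendix, and we claim no priority for any step it may share with ours. These works do not treat the abstract theorem with its explicit constant, which is our subject.

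\subsection{The abstract Logvinenko-Sereda theorem}

We recall the setting of~\cite{ES21}. Let $\Omega\subset\RR^d$ be a domain, $\gamma\in(0,1]$, and $\rho>0$. A measurable set $\omega\subset\Omega$ is \emph{$(\gamma,\rho)$-thick in $\Omega$} if $\abs{\omega\cap W}\ge\gamma\rho^d$ for every cube $W=x+(0,\rho)^d$ contained in $\Omega$.

A function $f\in W^{\infty,2}(\Omega):=\bigcap_{k\in\NN}W^{k,2}(\Omega)$ satisfies a \emph{Bernstein-type inequality} with respect to $C_B\colon\NN_0\to(0,\infty)$ if
\begin{equation}\label{eq:Bernstein}
 \sum_{\abs{\alpha}=m}\frac{1}{\alpha!}\norm{\partial^\alpha f}{L^2(\Omega)}^2
 \le\frac{C_B(m)}{m!}\norm{f}{L^2(\Omega)}^2
 \quad\text{for all } m\in\NN_0.
\end{equation}

Finally, let $\kappa\ge1$, $\eta>0$, and $l=(l_1,\dots,l_d)\in[\rho,\infty)^d$. A \emph{$(\kappa,\rho,l,\eta)$-covering of $\Omega$} is an at most countable family of non-empty bounded convex open sets $Q_j\subset\Omega$ with the following properties:
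\begin{enumerate}[(i)]
 \item the $Q_j$ cover $\Omega$ up to a null set;
 \item $\sum_j\norm{g}{L^2(Q_j)}^2\le\kappa\norm{g}{L^2(\Omega)}^2$ for every $g\in L^2(\Omega)$;
 \item every $Q_j$ contains a translate of $(0,\rho)^d$ and is contained in a translate of $(0,l_1)\times\dots\times(0,l_d)$;
 \item for every $j$, some linear bijection $\Psi_j$ of $\RR^d$ satisfies $\abs{\Psi_j(Q_j)}\ge\eta\diam(\Psi_j(Q_j))^d$.
\end{enumerate}

Write $\tau_d$ for the volume of the Euclidean unit ball and $\norm{l}{1}=l_1+\dots+l_d$. For a self-adjoint operator $H$, let $\EE_H(\lambda)$ be its spectral projection associated with $(-\infty,\lambda]$. We prove the following result.

\begin{thm}[{Egidi and Seelmann~\cite[Theorem~1.2]{ES21}}]\label{thm:LS}
Suppose that $\Omega$ has a $(\kappa,\rho,l,\eta)$-covering and that $\omega$ is $(\gamma,\rho)$-thick in $\Omega$. Let $H$ be a lower semibounded self-adjoint operator on $L^2(\Omega)$, and let $\lambda\in\RR$. Assume that all $f\in\Ran\EE_H(\lambda)$ satisfy a Bernstein-type inequality with respect to a function $C_B(\cdot,\lambda)$ for which
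\[
 h(\lambda):=\sum_{m\in\NN_0}\sqrt{C_B(m,\lambda)}\,\frac{(10\norm{l}{1})^m}{m!}<\infty.
\]
Then, for all $f\in\Ran\EE_H(\lambda)$,
\begin{equation}\label{eq:LS}
 \norm{f}{L^2(\Omega)}^2\le\frac{\kappa}{6}
 \Bigl(\frac{24d\tau_d\,l_1\cdots l_d}{\gamma\eta\rho^d}\Bigr)^{2\frac{\log\kappa}{\log2}+4\frac{\log h(\lambda)}{\log2}+5}
 \norm{f}{L^2(\omega)}^2.
\end{equation}
\end{thm}

\begin{rmk}
Our proof gives~\eqref{eq:LS} with the smaller constant
\[
 \frac{8\kappa}{\theta}\Bigl(\frac{4\ee d}{\theta}\Bigr)^{\log_9(4\kappa h(\lambda)^2)},
 \qquad\theta=\frac{\gamma\rho^d}{l_1\cdots l_d}.
\]
Property~(iv) is not needed for this. It enters only when we compare the two constants.
\end{rmk}

The simplification comes from expanding $f$ at the very point where it is to be estimated. We construct a function $G$ with $\norm{G}{L^2(\Omega)}\le h(\lambda)\norm{f}{L^2(\Omega)}$ such that, for every $n\in\NN$ and almost every $x\in Q_j$,
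\begin{equation}\label{eq:idea}
 \abs{f(x)}\le\Bigl(\frac{4\ee d}{\theta}\Bigr)^{n-1}
 \Bigl(\frac{2}{\abs{Q_j\cap\omega}}\int_{Q_j\cap\omega}\abs{f}^2\Bigr)^{1/2}+9^{-n}G(x).
\end{equation}
This holds on every $Q_j$, so no elements or points have to be selected. The last term is independent of $\omega$, and after integration it is absorbed by a single global choice of $n$.

The individual tools are known. Localising Bernstein's inequality by Taylor expansion and restricting to segments are ideas from Kovrijkine's method, and $G$ is related to the weighted sums of derivatives used to find good points in~\cite[Section~3.3]{ES21}. The interpolation estimate is essentially~\cite[(4.1)]{NSV04}, where the use of separated nodes is credited to Nadirashvili; see also~\cite[Lemma~1]{AE13}. The choice of a ray in a convex set goes back to Brudnyi and Ganzburg~\cite{BG73}. Our contribution is to combine them in the pointwise form~\eqref{eq:idea}. We prove all of these steps below. Beyond basic integration theory, we take for granted only the formulas of Taylor and Lagrange and the smoothness of functions in $W^{\infty,2}(\Omega)$.

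Section~\ref{subsec:example} illustrates the smaller constant in the classical case. The majorant $G$ is introduced in Section~\ref{sec:Bernstein}, and Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:LS} in a more general form.

\subsection{An example: the pure Laplacian}\label{subsec:example}

Let $H=-\Delta$ on $\RR^d$ and $\lambda\ge0$. By Plancherel's theorem, every $f\in\Ran\EE_H(\lambda)$ satisfies~\eqref{eq:Bernstein} with $C_B(m)=\lambda^m$. For a $(\gamma,\rho)$-thick set $\omega$, apply Proposition~\ref{prop:general} below to a tiling by cubes of side length $\rho$. Here $\kappa=1$, $\theta=\gamma$, $L=\rho\sqrt d$, and $h=\exp(10\rho\sqrt{d\lambda})$, so that
\[
 \norm{f}{L^2(\RR^d)}^2\le\Bigl(\frac{11d}{\gamma}\Bigr)^{10\rho\sqrt{d\lambda}+2}\norm{f}{L^2(\omega)}^2.
\]
The corresponding constant in~\cite[Corollary~1.5]{ES21} is $(C^d/\gamma)^{Cd\rho\sqrt\lambda+2d+6}$.

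\section{Bernstein-type inequalities and a pointwise majorant}\label{sec:Bernstein}

From now on, we fix $L>0$ and a non-zero function $f\in W^{\infty,2}(\Omega)$ that satisfies~\eqref{eq:Bernstein} with
\begin{equation}\label{eq:h}
 h:=\sum_{m\in\NN_0}\sqrt{C_B(m)}\,\frac{(10L)^m}{m!}<\infty.
\end{equation}
The case $m=0$ of~\eqref{eq:Bernstein} shows that $h\ge1$. We identify $f$ with its smooth representative and write $\partial_v=v\cdot\nabla$ for $v\in\RR^d$. Define $G\colon\Omega\to[0,\infty]$ by
\[
 G:=\sum_{m\in\NN_0}(10L)^m g_m,
 \qquad
 g_m:=\Bigl(\frac1{m!}\sum_{\abs{\alpha}=m}\frac{\abs{\partial^\alpha f}^2}{\alpha!}\Bigr)^{1/2},
\]
and extend it by zero to $\RR^d$.

\begin{lemma}\label{lem:majorant}
We have $\norm{G}{L^2(\RR^d)}\le h\norm{f}{L^2(\Omega)}$. Moreover, for $x\in\Omega$ and $\abs{v}\le L$,
\begin{equation}\label{eq:majorant}
 \sum_{m\in\NN_0}10^m\,\frac{\abs{\partial_v^mf(x)}}{m!}\le G(x).
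\end{equation}
\end{lemma}

\begin{proof}
Inequality~\eqref{eq:Bernstein} says that $\norm{g_m}{L^2(\Omega)}\le\sqrt{C_B(m)}\,\norm{f}{L^2(\Omega)}/m!$, so the first claim is the triangle inequality. The second follows from the multinomial theorem and the Cauchy-Schwarz inequality, which give
\[
 \frac{\abs{\partial_v^mf}}{m!}
 =\Bigl|\sum_{\abs{\alpha}=m}\frac{v^\alpha\,\partial^\alpha f}{\alpha!}\Bigr|
 \le\Bigl(\frac{\abs{v}^{2m}}{m!}\Bigr)^{1/2}
 \Bigl(\sum_{\abs{\alpha}=m}\frac{\abs{\partial^\alpha f}^2}{\alpha!}\Bigr)^{1/2}
 =\abs{v}^mg_m.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:LS}}\label{sec:proof}

As in~\cite{ES21}, the theorem is a special case of a statement about a single function, in which the operator plays no role.

\begin{prop}\label{prop:general}
Let $f$, $L$, and $h$ be as in Section~\ref{sec:Bernstein}, let $\omega\subset\Omega$ be measurable, and let $\kappa\ge1$ and $\theta\in(0,1]$. Suppose that an at most countable family of non-empty convex open sets $Q_j\subset\Omega$ has properties \textup{(i)} and \textup{(ii)} and satisfies
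\[
 \diam Q_j\le L
 \quad\text{and}\quad
 \abs{Q_j\cap\omega}\ge\theta\abs{Q_j}
 \quad\text{for all } j.
\]
Then
\begin{equation}\label{eq:general}
 \norm{f}{L^2(\Omega)}^2\le\frac{8\kappa}{\theta}\Bigl(\frac{4\ee d}{\theta}\Bigr)^{\log_9(4\kappa h^2)}\norm{f}{L^2(\omega)}^2.
\end{equation}
\end{prop}

We first check that this contains the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:LS}]
We may assume that $f\ne0$. By thickness and property~(iii), the proposition applies with $L=\norm{l}{1}$, $h=h(\lambda)$, and $\theta=\gamma\rho^d/(l_1\cdots l_d)$. A bounded set lies in a closed ball whose radius is its diameter, so property~(iv) forces $\eta\le\tau_d$. The base $K:=24d\tau_d/(\eta\theta)$ in~\eqref{eq:LS} therefore satisfies $K\ge24d/\theta$. In particular, $4\ee d/\theta\le K$ and $8/\theta\le K^2/6$. Hence the constant in~\eqref{eq:general} is at most
\[
 \frac{\kappa}{6}K^{3+\log_9\kappa+2\log_9h}
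 \le\frac{\kappa}{6}K^{5+2\log_2\kappa+4\log_2h},
\]
where we used $\kappa,h\ge1$. This is~\eqref{eq:LS}.
\end{proof}

It remains to prove the proposition. We show that $f$ equals its Taylor series at almost every point, interpolate this series along a ray to obtain~\eqref{eq:idea}, and then sum over the covering. In the next two subsections, $Q\subset\Omega$ is a non-empty convex open set with $\diam Q\le L$.

\subsection{Taylor expansion}

\begin{lemma}\label{lem:Taylor}
For almost every $x\in Q$, we have $G(x)<\infty$ and
\begin{equation}\label{eq:Taylor}
 f(x+v)=\sum_{m\in\NN_0}\frac{\partial_v^mf(x)}{m!}
 \quad\text{for all } v\in Q-x.
\end{equation}
\end{lemma}

\begin{proof}
Set $I_v(x):=\int_0^1G(x+tv)\dd t$. By Minkowski's inequality, $\norm{I_v}{L^2(\RR^d)}\le\norm{G}{L^2(\RR^d)}<\infty$ for every $v$. Thus almost every $x\in Q$ satisfies $I_v(x)<\infty$ for all $v\in\QQ^d$, and in particular $G(x)=I_0(x)<\infty$. Fix such a point $x$. For $v\in\QQ^d\cap(Q-x)$, Taylor's formula and~\eqref{eq:majorant} yield
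\[
 \Bigl|f(x+v)-\sum_{m<k}\frac{\partial_v^mf(x)}{m!}\Bigr|
 \le k\int_0^1\frac{\abs{\partial_v^kf(x+tv)}}{k!}\dd t
 \le k\,10^{-k}I_v(x)\xrightarrow{k\to\infty}0.
\]
So~\eqref{eq:Taylor} holds for rational $v$. By~\eqref{eq:majorant}, the series converges uniformly for $\abs{v}\le L$. Both sides are therefore continuous in $v$, and~\eqref{eq:Taylor} follows.
\end{proof}

\subsection{The local estimate}

We begin with the one-dimensional interpolation estimate, following~\cite[Section~4]{NSV04}.

\begin{lemma}\label{lem:interpolation}
Let $\phi(t)=\sum_ma_mt^m$ with $A:=\sum_m10^m\abs{a_m}<\infty$, and let $T\subset[0,1]$ be measurable with $\abs{T}\ge\delta>0$. Then, for every $n\in\NN$,
\[
 \abs{\phi(0)}\le\Bigl(\frac{2\ee}{\delta}\Bigr)^{n-1}\sup_T\abs{\phi}+9^{-n}A.
\]
\end{lemma}

\begin{proof}
After multiplying $\phi$ by a unimodular constant that makes $a_0$ real and taking real parts, we may assume that all $a_m$ are real.

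Put $s:=\delta/n$. Since $\int_0^s\#\bigl(T\cap(u+s\ZZ)\bigr)\dd u=\abs{T}\ge ns$, some translate of $s\ZZ$ contains $n$ points $t_1<\dots<t_n$ of $T$. These satisfy $\abs{t_k-t_i}\ge\abs{k-i}s$. Lagrange's interpolation formula with remainder gives, for some $\xi\in[0,1]$,
\[
 \phi(0)=\sum_{i=1}^n\phi(t_i)\prod_{k\ne i}\frac{t_k}{t_k-t_i}
 +\frac{\phi^{(n)}(\xi)}{n!}\prod_{k=1}^n(-t_k).
\]
The moduli of the coefficients of the $\phi(t_i)$ add up to at most
\[
 \sum_{i=1}^n\frac{s^{1-n}}{(i-1)!\,(n-i)!}
 =\Bigl(\frac2\delta\Bigr)^{n-1}\frac{n^{n-1}}{(n-1)!}
 =\Bigl(\frac2\delta\Bigr)^{n-1}\prod_{k=1}^{n-1}\Bigl(1+\frac1k\Bigr)^k
 \le\Bigl(\frac{2\ee}{\delta}\Bigr)^{n-1}.
\]
The remainder has modulus at most $\sum_{m\ge n}\binom mn\abs{a_m}$. This is at most $9^{-n}A$, because $\binom mn9^n\le(9+1)^m$.
\end{proof}

Applying the lemma on a suitable ray from $x$ gives the pointwise bound~\eqref{eq:idea}.

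\begin{lemma}\label{lem:local}
Suppose that $\abs{Q\cap\omega}\ge\theta\abs{Q}$, and set $\beta:=\sqrt{2/\abs{Q\cap\omega}}\;\norm{f}{L^2(Q\cap\omega)}$. Then, for every $n\in\NN$ and almost every $x\in Q$,
\begin{equation}\label{eq:local}
 \abs{f(x)}\le\Bigl(\frac{4\ee d}{\theta}\Bigr)^{n-1}\beta+9^{-n}G(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $S:=\{y\in Q\colon\abs{f(y)}\le\beta\}$. By Chebyshev's inequality, $S$ contains at least half of $Q\cap\omega$ in measure, so $\abs{S}\ge\theta\abs{Q}/2$.

Let $x$ be as in Lemma~\ref{lem:Taylor}. For a unit vector $\zeta$, let $r(\zeta)\in(0,L]$ be the number with $x+r(\zeta)\zeta\in\partial Q$, and put $T_\zeta:=\{t\in[0,1)\colon x+tr(\zeta)\zeta\in S\}$. Since $Q$ is convex, polar coordinates around $x$ give
\[
 \int_{\abs{\zeta}=1}r(\zeta)^d\,\abs{T_\zeta}\dd\sigma(\zeta)
 \ge\int_{\abs{\zeta}=1}r(\zeta)^d\int_{T_\zeta}t^{d-1}\dd t\dd\sigma(\zeta)
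 =\abs{S}
 \ge\frac{\theta}{2}\abs{Q}
 =\frac{\theta}{2d}\int_{\abs{\zeta}=1}r(\zeta)^d\dd\sigma(\zeta).
\]
Hence $\abs{T_\zeta}\ge\theta/(2d)$ for some $\zeta$. For this $\zeta$, set $v:=r(\zeta)\zeta$ and $a_m:=\partial_v^mf(x)/m!$. By~\eqref{eq:Taylor}, the series $\phi(t)=\sum_ma_mt^m$ equals $f(x+tv)$ for $t\in[0,1)$, so $\phi(0)=f(x)$ and $\abs{\phi}\le\beta$ on $T_\zeta$. By~\eqref{eq:majorant}, we have $\sum_m10^m\abs{a_m}\le G(x)<\infty$. Lemma~\ref{lem:interpolation} with $T=T_\zeta$ and $\delta=\theta/(2d)$ now gives~\eqref{eq:local}.
\end{proof}

\subsection{Summation over the covering}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Square~\eqref{eq:local} for $Q=Q_j$ and integrate over $Q_j$. Since $\beta^2\abs{Q_j}\le(2/\theta)\norm{f}{L^2(Q_j\cap\omega)}^2$, we obtain
\[
 \norm{f}{L^2(Q_j)}^2
 \le\frac4\theta\Bigl(\frac{4\ee d}{\theta}\Bigr)^{2n-2}\norm{f}{L^2(Q_j\cap\omega)}^2
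 +\frac{2}{81^n}\norm{G}{L^2(Q_j)}^2.
\]
Now sum over $j$. We use property~(i) on the left, and property~(ii) for $g=\chi_\omega f$ and for $g=G$ on the right. Together with Lemma~\ref{lem:majorant}, this yields
\[
 \norm{f}{L^2(\Omega)}^2
 \le\frac{4\kappa}\theta\Bigl(\frac{4\ee d}{\theta}\Bigr)^{2n-2}\norm{f}{L^2(\omega)}^2
 +\frac{2\kappa h^2}{81^n}\norm{f}{L^2(\Omega)}^2.
\]
Choose $n:=\lceil\log_{81}(4\kappa h^2)\rceil\ge1$. Then the last term is at most $\frac12\norm{f}{L^2(\Omega)}^2$, and $2n-2\le\log_9(4\kappa h^2)$. Moving that term to the left proves~\eqref{eq:general}.
\end{proof}

\begin{rmk}
Proposition~\ref{prop:general} also contains the more general variant~\cite[Proposition~3.1]{ES21} of Theorem~\ref{thm:LS}. The parameter $\nu=\inf_j\abs{\Psi_j(Q_j\cap\omega)}/\diam(\Psi_j(Q_j))^d$ used there satisfies $\nu\le\tau_d\abs{Q_j\cap\omega}/\abs{Q_j}$ for all $j$. One may therefore take $\theta=\nu/\tau_d$ and compare the constants as in the proof of Theorem~\ref{thm:LS}.
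\end{rmk}

\begin{thebibliography}{99}

\bibitem{AE13}
J.~Apraiz and L.~Escauriaza, \emph{Null-control and measurable sets}, ESAIM Control Optim. Calc. Var. \textbf{19} (2013), 239--254.

\bibitem{BF26}
V.~Badalucco and L.~Franchi, \emph{A simple proof of the fractal uncertainty principle over $\RR^d$}, arXiv:2612.35433 (2026).

\bibitem{BJPS21}
K.~Beauchard, P.~Jaming, and K.~Pravda-Starov, \emph{Spectral estimates for finite combinations of Hermite functions and null-controllability of hypoelliptic quadratic equations}, Studia Math. \textbf{260} (2021), 1--43.

\bibitem{BG73}
Yu.~A.~Brudnyi and M.~I.~Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR Izv. \textbf{7} (1973), 345--356.

\bibitem{Egi21}
M.~Egidi, \emph{On null-controllability of the heat equation on infinite strips and control cost estimate}, Math. Nachr. \textbf{294} (2021), 843--861.

\bibitem{ES21}
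M.~Egidi and A.~Seelmann, \emph{An abstract Logvinenko-Sereda type theorem for spectral subspaces}, J. Math. Anal. Appl. \textbf{500} (2021), 125149; arXiv:2010.11901.

\bibitem{EV20}
M.~Egidi and I.~Veseli\'c, \emph{Scale-free unique continuation estimates and Logvinenko-Sereda theorems on the torus}, Ann. Henri Poincar\'e \textbf{21} (2020), 3757--3790.

\bibitem{HJ94}
V.~Havin and B.~J\"oricke, \emph{The Uncertainty Principle in Harmonic Analysis}, Springer, Berlin, 1994.

\bibitem{Kov01}
O.~Kovrijkine, \emph{Some results related to the Logvinenko-Sereda theorem}, Proc. Amer. Math. Soc. \textbf{129} (2001), 3037--3047.

\bibitem{LM19}
G.~Lebeau and I.~Moyano, \emph{Spectral inequalities for the Schr\"odinger operator}, arXiv:1901.03513 (2019).

\bibitem{LS74}
V.~N.~Logvinenko and Yu.~F.~Sereda, \emph{Equivalent norms in spaces of entire functions of exponential type}, Teor. Funktsii Funktsional. Anal. i Prilozhen. \textbf{20} (1974), 102--111.

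\bibitem{Mar26}
F.~Marbach, \emph{Time-iteration methods for controllability}, arXiv:2602.19272 (2026).

\bibitem{NSV04}
F.~Nazarov, M.~Sodin, and A.~Volberg, \emph{Lower bounds for quasianalytic functions, I. How to control smooth functions}, Math. Scand. \textbf{95} (2004), 59--79.

\bibitem{WZ21}
M.~Wang and C.~Zhang, \emph{Analyticity and observability for fractional heat equation on $\RR^n$}, arXiv:2108.09997 (2021).

\end{thebibliography}

\end{document}
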